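\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{bm}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\rr}{\bm{r}}
\newcommand{\rt}{\tilde{\bm{r}}}
\newcommand{\tmsd}{\overline{\delta\bm{r}^2}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Time-averaged diffusivity in the quenched trap model on fractal
  lattices: Beyond Mittag--Leffler statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The scatter of time-averaged diffusivities is widely used to identify
  trapping in single-particle experiments. Here, this scatter is determined for
  the quenched trap model with trap-time index $0<\mu<1$ on regular fractal
  lattices of spectral dimension $d_s<2$. It is proved that the time-averaged
  mean square displacement factorizes into the number of jumps per unit time
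  and a deterministic function of the lag time $\Delta$. In every moment, the
  relative error vanishes as a power of $\Delta/t$, where $t$ is the
  measurement time. The subdiffusion and aging exponents follow without a
  scaling hypothesis, as does an asymptotically exact distribution of the
  diffusivity. The logarithm of its tail is of order $-x^{\gamma}$, with
  $\gamma=[2\mu+d_s(1-\mu)]/[(1-\mu)(2+d_s)]$. The distribution is neither the
  Mittag--Leffler nor the modified Mittag--Leffler distribution, both of which
  have been proposed for this model.
\end{abstract}

\maketitle

Single-particle tracking in living cells often yields time-averaged mean square
displacements (TMSDs) that are subdiffusive, age, and differ from one
trajectory to the next \cite{reviews,weigel11}. The usual description of this
scatter is the continuous-time random walk (CTRW), whose diffusivity follows
the Mittag--Leffler distribution (MLD) \cite{he08}. On a fractal lattice, the
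CTRW also gives a sublinear dependence on the lag time \cite{meroz10}. However,
a CTRW draws a new trap time at every jump, whereas a particle in a frozen
environment meets the same traps again and again. This memory is retained by
the quenched trap model (QTM) \cite{bouchaud90}.

Miyaguchi and Akimoto studied the TMSD of the QTM on hypercubic \cite{ma11} and
fractal \cite{ma15} lattices. For spectral dimension $d_s<2$, they predicted
its subdiffusion and aging exponents and a modified MLD for the diffusivity.
Their derivation assumes a law of large numbers for the TMSD, whose proof on
fractals they left open, and a scaling form for the increments. It also
neglects the fluctuations of the numbers of visits to the sites. Burov and
Barkai showed how to retain these fluctuations in the propagator
\cite{burov11}. Scaling limits of the trajectory are known on the chain
\cite{fin02} and on fractals \cite{chk17}, together with heat kernel bounds for
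the limit process \cite{chk19}. These limits do not determine the TMSD, because
the lag time vanishes on the scale of the measurement time. Recently, Shafir
and Burov derived the ordinary MLD for the transient QTM from a principle of
conditional ergodicity \cite{shafir26}. They noted that exact results are
lacking in the recurrent case $d\le2$, and proposed from simulations that the
MLD holds there too.

Here, we treat the case $d_s<2$ without these assumptions. We prove the law of
large numbers, with an error bound that is uniform in the lag time
[Eqs.~(\ref{e.main}) and (\ref{e.as})], and the exponents of Ref.~\cite{ma15}
[Eqs.~(\ref{e.h}) and (\ref{e.etmsd})]. We then obtain the distribution of the
diffusivity [Eq.~(\ref{e.Dlaw})] and the order of both of its tails
[Eq.~(\ref{e.Dtails})]. The tails exclude the MLD and the modified MLD on every
lattice considered, including the chain.

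%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% lattice

We consider an infinite connected lattice in $\mathbb{R}^d$ with bounded
coordination number $\deg\x$, whose chemical distance $d(\x,\y)$ is comparable
to $|\x-\y|$. Below, $c$ and $C$ are positive constants that may change from
line to line. They may depend on the lattice, the trap-time distribution, and
the order of a moment, but not on times, step numbers, or the starting site. We
write $f\asymp g$ for $cg\le f\le Cg$. Let $B(\x,\rho)$ be the set of sites
within chemical distance $\rho\ge1$ of $\x$, and let $\mathcal{R}$ be the
effective resistance when each bond is a unit resistor. We assume
\begin{equation}
  \label{e.lattice}
  |B(\x,\rho)|\asymp\rho^{d_f},\qquad
  \mathcal{R}(\x,\y)\asymp d(\x,\y)^{\zeta},
\end{equation}
with $\zeta>0$. Necessarily $\zeta\le1$. We put
\begin{equation}
  d_w=d_f+\zeta,\quad \beta=\frac{2}{d_w},\quad
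  \nu=\frac{d_f}{d_w}=\frac{d_s}{2}<1 .
\end{equation}

We also assume that the lattice is built from identical cells, in the following
sense. There is $\theta>0$ such that, for any $1\le u\le L$, the sites can be
partitioned into cells of diameter at most $CL$. Each cell has a subset, its
core, containing all but a fraction $C(u/L)^{\theta}$ of its sites. Any two
cores, taken together with their $u$-neighborhoods, are congruent. These
assumptions hold for the Sierpinski gasket ($d_f=\ln3/\ln2$, $d_w=\ln5/\ln2$),
the standard planar Sierpinski carpet, the Vicsek tree, and the chain
($d_f=\zeta=1$). For Eq.~(\ref{e.lattice}), see Refs.~\cite{bck05,barlow}. The
cells are the triangles, squares, or intervals of one generation, and a core is
obtained by deleting the sites within distance $u$ of the boundary points at
which other cells can be attached.

Let $\rt_n$ be the nearest-neighbor discrete-time random walk (DTRW), and let
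$\sigma_\rho$ be the first step at which it is outside $B(\rt_0,\rho)$. We use
the following known consequences of Eq.~(\ref{e.lattice}) \cite{bck05,barlow}:
\begin{gather}
  \label{e.diag}
  \Prob(\rt_n=\y)\le C(1+n)^{-\nu},\\
  \label{e.exit}
  \Prob(\sigma_\rho\le n)\le C\exp[-c(\rho^{d_w}/n)^{1/(d_w-1)}],\\
  \label{e.res}
  \av{\sigma_\rho}\le C\rho^{d_w},\qquad
  \mathcal{R}(\x,B(\x,\rho)^c)\ge c\rho^{\zeta}.
\end{gather}
In particular, an excursion from a site reaches distance $\rho$ with
probability at most $C\rho^{-\zeta}$, and the number $S_n$ of sites visited
before step $n$ satisfies $\av{S_n}\le Cn^{\nu}$. We also use the variational
characterization of the resistance,
\begin{equation}
  \label{e.holder}
  |g(\x)-g(\y)|^2\le\mathcal{R}(\x,\y)\,\mathcal{E}(g),
\end{equation}
where $\mathcal{E}(g)$ is the sum over bonds of the squared differences of $g$.

These bounds imply the confinement estimate
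\begin{equation}
  \label{e.confine}
  \Prob(\sigma_\rho>n)\ge c\exp(-Cn/\rho^{d_w}),\qquad\rho\ge1 .
\end{equation}
Indeed, the probability of leaving $B(\x,\rho)$ before hitting $\x$, as a
function of the starting site $\y$, has energy at most $C\rho^{-\zeta}$. By
Eq.~(\ref{e.holder}), it is at most $C[d(\x,\y)/\rho]^{\zeta/2}$. Fix a small
$\epsilon$. For $\rho\ge1/\epsilon$, a walk from $\x$ then has probability at
least $1/4$ of spending $c\rho^{d_w}$ steps or more in $B(\x,\epsilon\rho)$ and
afterwards returning to $\x$ without leaving $B(\x,\rho)$. Repeating this cycle
gives Eq.~(\ref{e.confine}). For $\rho<1/\epsilon$, it suffices to oscillate on
one bond.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% model

In the QTM, the particle follows the path $\rt_n$ and waits for the same time
$\tau_{\x}>0$ on each visit to $\x$. The $\tau_{\x}$ are independent,
identically distributed, and independent of the path, with
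\begin{equation}
  \label{e.trap}
  \Prob(\tau>u)\simeq\frac{A\,u^{-\mu}}{\Gamma(1-\mu)}
  \quad(u\to\infty),\quad 0<\mu<1 .
\end{equation}
Hence $\av{\min(\tau,u)}\le Cu^{1-\mu}$ for all $u>0$, and the concave function
$\psi(v)=-\ln\av{e^{-v\tau}}$ satisfies $\psi(v)\simeq Av^{\mu}$ as $v\to0$.
Let $\ell_n(\x)$ be the number of visits to $\x$ at steps $0,\dots,n-1$. The
time of the $n$th jump and the number of jumps up to time $t$ are
\begin{equation}
  T_n=\sum_{\x}\ell_n(\x)\tau_{\x},\qquad N_t=\max\{n:T_n\le t\},
\end{equation}
and the position is $\rr(t)=\rt_{N_t}$. As in Ref.~\cite{ma15}, we define
\begin{equation}
  \alpha=\mu+\nu(1-\mu)\in(\mu,1),\qquad b_t=t^{\mu/\alpha}.
\end{equation}

Unless stated otherwise, $\Prob$ and $\av{\cdots}$ refer to both paths and
traps, and $\|X\|_p=\av{|X|^p}^{1/p}$. Given the path up to one of its stopping
times, the subsequent motion has the law of a QTM started at the current site.
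Every bound below therefore applies also after such a step, although successive
pieces of the motion are not independent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% number of jumps

We first study $N_t$, beginning with a bound on repeated visits. By
Eq.~(\ref{e.diag}), $G_s=\sum_ke^{-sk}\Prob(\rt_k=\rt_0)\le Cs^{\nu-1}$ for
$0<s\le1$. The first return time has Laplace transform $1-1/G_s$. Thus $a\le n$
returns occur within $n$ steps with probability at most
$\exp(sn-cas^{1-\nu})$. Taking $s=(ca/2n)^{1/\nu}$ and adjusting the constants,
we obtain, for all real $a>0$,
\begin{equation}
  \label{e.visits}
  \Prob(\ell_n(\rt_0)>a)\le Ce^{-cn(a/n)^{1/\nu}}\equiv\varepsilon_n(a).
\end{equation}
Call step $k<n$ crowded if the site $\rt_k$ is visited more than $a$ times at
steps $k,\dots,n-1$. The mean number of crowded steps is at most
$n\varepsilon_n(a)$. At a site with $\ell_n>2a$, at least half of the visits are
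crowded. By Markov's inequality, the event $\Omega_a$ that at least $n/2$ steps
are spent on sites with $\ell_n\le2a$ satisfies
\begin{equation}
  \label{e.omega}
  \Prob(\Omega_a)\ge1-4\varepsilon_n(a).
\end{equation}

The distribution of $N_t$ is expressed through the variable of Burov and Barkai
\cite{burov11},
\begin{equation}
  Z_n=\sum_{\x}\ell_n(\x)^{\mu}.
\end{equation}
Their time transformation is justified here as follows. Put
$\ell_*=\max_{\x}\ell_n(\x)$. Since $n\le Z_n\ell_*^{1-\mu}$, we have
$\ell_*^{\mu}/Z_n\le\ell_*/n$. This tends to zero in probability, because
$\Prob(\ell_*>\epsilon n)\le n\varepsilon_n(\epsilon n)$. Given the path,
$T_n/(AZ_n)^{1/\mu}$ has Laplace exponent
$\sum_{\x}\psi[\lambda\ell_n(\x)/(AZ_n)^{1/\mu}]$, which tends to
$\lambda^{\mu}$ as $\ell_*/n\to0$. Let $Y$ be the stable variable with
$\av{e^{-\lambda Y}}=e^{-\lambda^{\mu}}$, and let $\Phi_\mu$ be its distribution
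function. As $\Phi_\mu$ is continuous, the conditional distribution functions
converge uniformly \cite{feller71}. Since $N_t\ge n$ means $T_n\le t$,
\begin{equation}
  \label{e.Nlaw}
  \Prob(N_t\ge n)=\av{\Phi_\mu\!\left(\frac{t}{(AZ_n)^{1/\mu}}\right)}+o(1)
\end{equation}
as $n\to\infty$, uniformly in $t$.

For small values of $N_t$, we have
\begin{equation}
  \label{e.small}
  \Prob(T_n>t)\asymp(n/b_t)^{\alpha},\qquad 1\le n\le b_t,
\end{equation}
and the upper bound holds for all $n$. To see this, bound the indicator of
$T_n>t$ by $\sum_{\x}\min(\ell_n(\x)\tau_{\x}/t,1)$. Its mean is at most
$Ct^{-\mu}\av{Z_n}$, and $Z_n\le n^{\mu}S_n^{1-\mu}$ gives
$\av{Z_n}\le Cn^{\alpha}$. Conversely, let $a$ be a large multiple of
$n^{1-\nu}$, so that $\Prob(\Omega_a)\ge1/2$. On $\Omega_a$, we have
$Z_n\ge(n/2)(2a)^{\mu-1}\ge cn^{\alpha}$. Given such a path, some site has
$\ell_n(\x)\tau_{\x}>t$ with probability at least $1-\exp(-cZ_n/t^{\mu})$.

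Large values of $N_t$ are governed by a new exponent,
\begin{equation}
  \label{e.gamma}
  \gamma=\frac{\alpha}{(1-\mu)(1+d_s/2)} .
\end{equation}
For $1\le n\le t$, put $\omega=(n/t)^{\mu/(1-\mu)}$ and
$S=(n/\omega)^{\nu/(1+\nu)}\ge1$, so that
\begin{equation}
  \label{e.balance}
  nS^{-1/\nu}=S\omega=(n/b_t)^{\gamma}.
\end{equation}
Take $a=n/S$ and $\lambda=v/(2a)$. On $\Omega_a$, concavity gives
$\sum_{\x}\psi(\lambda\ell_n(\x))\ge S\psi(v)/4$. The exponential Chebyshev
inequality for the traps and Eq.~(\ref{e.omega}) then give
\begin{equation}
  \Prob(T_n\le t)\le Ce^{-cnS^{-1/\nu}}+e^{S[vt/(2n)-\psi(v)/4]} .
\end{equation}
If $v$ is a small multiple of $(n/t)^{1/(1-\mu)}$, the square bracket is at most
$-c\omega$. By Eq.~(\ref{e.balance}), both terms are then at most
$C\exp[-c(n/b_t)^{\gamma}]$.

For a matching lower bound, confine the walk for $n$ steps to the ball of
radius $S^{1/d_f}$. By Eq.~(\ref{e.confine}), this has probability at least
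$c\exp(-CnS^{-1/\nu})$. Require also that all traps in the ball, at most $CS$ in
number, satisfy $\tau\le u$, where $u$ is a small multiple of
$(t/n)^{1/(1-\mu)}$. If $n\le\epsilon t$ with $\epsilon$ small, then
$\Prob(\tau\le u)\ge1/2$, and this requirement has probability at least
$e^{-CS\omega}$. Given both events, the mean of $T_n$ is at most
$Cnu^{1-\mu}\le t/2$, so $T_n\le t$ with probability at least $1/2$. Thus
\begin{equation}
  \label{e.large}
  ce^{-C(n/b_t)^{\gamma}}\le\Prob(N_t\ge n)\le Ce^{-c(n/b_t)^{\gamma}},
\end{equation}
where the lower bound holds for $n\le\epsilon t$ and the upper bound for
$n\le t$. The balance between confinement and a trap-free region is the
Donsker--Varadhan mechanism, familiar from survival problems on Euclidean
lattices and on the gasket \cite{dv79,lifshitz}. For $n>t$, we use
$\Prob(T_n\le t)\le\Prob(T_n\le n)$ and $n/b_n=n^{1-\mu/\alpha}$. Hence, for
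every $q>0$ and all $n,t\ge1$,
\begin{equation}
  \label{e.poly}
  \Prob(T_n\le t)\le C(b_t/n)^{q}.
\end{equation}
In particular, $\|N_t\|_p\le Cb_t$. With Eq.~(\ref{e.small}), this gives
$\av{N_t}\asymp b_t$ for large $t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% TMSD: statement

Next, we turn to the TMSD with lag time $\Delta$ and measurement time $t$,
\begin{equation}
  \tmsd(\Delta,t)=\frac{1}{t-\Delta}\int_0^{t-\Delta}\!ds\,
  |\rr(s+\Delta)-\rr(s)|^2 .
\end{equation}
Our main result is the following. There is a deterministic function
\begin{equation}
  \label{e.h}
  h(\Delta)\asymp\Delta^{1+(\beta-1)\mu/\alpha},\qquad\Delta\ge1,
\end{equation}
independent of the starting site, and for each $p\ge1$ there is $\kappa>0$, such
that
\begin{equation}
  \label{e.main}
  \left\|\frac{t\,\tmsd(\Delta,t)}{h(\Delta)}-N_t\right\|_p
  \le Cb_t\left(\frac{\Delta}{t}\right)^{\kappa}
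\end{equation}
for all $1\le\Delta\le t/2$. Moreover, for fixed $\Delta$,
\begin{equation}
  \label{e.as}
  \lim_{t\to\infty}\frac{t\,\tmsd(\Delta,t)}{N_t}=h(\Delta)
\end{equation}
for almost every trajectory in almost every environment. In the proof,
$\kappa\in(0,1]$ may decrease from line to line.

We measure time in jumps and study
\begin{equation}
  I_n=\int_0^{T_n}ds\,|\rr(s+\Delta)-\rr(s)|^2 .
\end{equation}
This is nondecreasing in $n$, and $I_{k+n}-I_k$ is $I_n$ for the motion after
step $k$. The lag time sets a number of steps, a length, and a trap time,
\begin{equation}
  m=\lceil b_\Delta\rceil,\qquad R=m^{1/d_w},\qquad\Lambda=R^{d_f/\mu}.
\end{equation}
They satisfy $\Lambda R^{\zeta}=m^{\alpha/\mu}\asymp\Delta$. We put
$h_0=\Delta R^2/m$, so that Eq.~(\ref{e.h}) reads $h\asymp h_0$. For an integer
$K\ge2$, consider the event
\begin{equation}
  E_K=\{\sigma_{KR}>Km,\ \ T_{Km}>T_m+\Delta\}.
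\end{equation}
Equations~(\ref{e.exit}) and (\ref{e.poly}) give, for every $q$,
\begin{equation}
  \label{e.local}
  \Prob(E_K^c)\le CK^{-q}.
\end{equation}
On $E_K$, the particle stays in $B(\rt_0,KR)$ until time $T_m+\Delta$.
Furthermore, $I_m\ind_{E_K}$ depends only on the first $Km$ steps and on the
traps in that ball. Let $\hat R$ be the larger of $R$ and
$\max_{s\le T_m+\Delta}d(\rr(s),\rt_0)$. Then Eq.~(\ref{e.local}) gives
$\|\hat R\|_p\le CR$ for all $p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% upper bound

The first step is to bound all moments of $I_m$, even though $T_m$ has infinite
mean. The point is that a deep trap contributes only when the particle is about
to make an excursion from it. The times $s>T_m-\Delta$ contribute at most
$C\Delta\hat R^2$. Let $J(\x)$ be the contribution of the times
$s\le T_m-\Delta$ with $\rr(s)=\x$. Clearly,
\begin{equation}
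  \label{e.shallow}
  J(\x)\le C\hat R^2\tau_{\x}\ell_m(\x).
\end{equation}
Let $e_\rho(\x)$ be the number of steps $k<m$ with $\rt_k=\x$ after which the
walk reaches distance at least $\rho$ from $\x$ before returning. Note that
$e_1=\ell_m$. If $\rr(s)=\x$ and $d(\rr(s+\Delta),\x)\ge\rho$, one of these
excursions begins in $(s,s+\Delta]$. Such times $s$ therefore have total length
at most $\Delta e_\rho(\x)$. Let $\sum_\rho$ run over $\rho=1,2,4,\dots$ with
$\rho\le R$. Every integer $j\in[0,2\hat R]$ satisfies
$j^2\le C\hat R^2\sum_\rho(\rho/R)^2\ind_{\{j\ge\rho\}}$, and so
\begin{equation}
  \label{e.deep}
  J(\x)\le C\Delta\hat R^2\sum_\rho(\rho/R)^2e_\rho(\x).
\end{equation}
Using Eq.~(\ref{e.shallow}) if $\tau_{\x}\le\Lambda$, and Eq.~(\ref{e.deep})
otherwise, we find
\begin{gather}
  \label{e.pathwise}
  I_m\le C\Delta\hat R^2\Big[1+\sum_{\x}\eta_{\x}W(\x)\Big],\\
  W(\x)=R^{-\zeta}e_1(\x)+\sum_\rho(\rho/R)^2e_\rho(\x),\notag
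\end{gather}
where $\eta_{\x}=\min(\tau_{\x}/\Lambda,1)$. Here $\eta$ depends only on the
traps, and $W$ only on the path.

For a walk started at $\x$, Eqs.~(\ref{e.diag}) and (\ref{e.res}) give
$\av{e_\rho(\x)}\le Cm^{1-\nu}\rho^{-\zeta}=C(R/\rho)^{\zeta}$. Restarting the
walk at the end of the $i$th such excursion shows that
$\Prob(e_\rho\ge i+j)\le\Prob(e_\rho\ge i)\Prob(e_\rho\ge j)$. Thus $e_\rho$ has
an exponential tail on the scale $(R/\rho)^{\zeta}$, and
$\|e_\rho\|_p\le C(R/\rho)^{\zeta}$. Since $\zeta<2$, it follows that
$\|W(\x)\|_p\le C$.

For an arbitrary starting site, we then have $\|W(\x)\|_p\le Ca_{\x}$, where
$a_{\x}^p$ is the probability of visiting $\x$ before step $m$.
Equations~(\ref{e.lattice}) and (\ref{e.exit}) give
$\sum_{\x}a_{\x}\le CR^{d_f}$. Minkowski's inequality at fixed traps yields
$\|\sum\eta_{\x}W(\x)\|_p\le C\|\sum a_{\x}\eta_{\x}\|_p$. The terms
$a_{\x}\eta_{\x}$ are independent and lie in $[0,1]$, and
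$\av{\eta}\le C\Lambda^{-\mu}=CR^{-d_f}$. Therefore
\begin{equation}
  \Big\langle e^{\sum_{\x}a_{\x}\eta_{\x}}\Big\rangle
  \le e^{2\av{\eta}\sum_{\x}a_{\x}}\le C .
\end{equation}
The Cauchy--Schwarz inequality in Eq.~(\ref{e.pathwise}) now gives
$\|I_m\|_p\le C\Delta R^2$. Adding blocks of $m$ steps, we obtain, for all $n$
and $p$,
\begin{equation}
  \label{e.upper}
  \|I_n\|_p\le C(n+m)h_0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% lower bound

The second step is a lower bound of the same order. Let $\sigma=\sigma_{3KR}$,
and consider four events: $E_K$; the event $E_K$ for the motion after step
$\sigma$; $\sigma\le K'm$; and $T_{K'm}\le K''\Delta$. By Eqs.~(\ref{e.local}),
(\ref{e.res}), and (\ref{e.small}), we can fix the integers $K$, $K'$, and $K''$
in turn, independently of $\Delta$, so that each event has probability at least
$7/8$. Suppose that all four occur. The positions during $[0,\Delta]$ are then
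at distance at least $cR$ from those during $[T_\sigma,T_\sigma+\Delta]$. For
$s\in[0,\Delta)$, let $j\le K''+1$ be the integer with
$s+j\Delta\in[T_\sigma,T_\sigma+\Delta)$. We have
\begin{equation}
  cR^2\le j\sum_{i=0}^{j-1}|\rr(s+i\Delta+\Delta)-\rr(s+i\Delta)|^2 .
\end{equation}
As $s$ varies, the times $s+i\Delta$ with $i<j$ cover $[0,T_\sigma)$ once.
Integration over $s$ thus gives $I_{K'm}\ge I_\sigma\ge c\Delta R^2$. Hence, for
every starting site,
\begin{equation}
  \label{e.lower}
  \av{I_{K'm}}\ge cmh_0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% self-averaging

The third step is to show that $I_n/n$ is self-averaging for $n\gg m$. From now
on, we choose
\begin{equation}
  \label{e.choice}
  K=\lceil(n/m)^{\epsilon}\rceil+1,\quad u=KR+1,\quad L=(Rn^{1/d_w})^{1/2},
\end{equation}
with a small fixed $\epsilon>0$, and take $n/m$ larger than a suitable constant.
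Let $U_k$ be the variable $I_m\ind_{E_K}/(mh_0)$ for the motion after step $k$.
By Eq.~(\ref{e.upper}), $\|U_k\|_p\le C$. The identity
$\sum_{k<n}(I_{k+m}-I_k)=\sum_{i<m}(I_{n+i}-I_i)$, with Eqs.~(\ref{e.local}) and
(\ref{e.upper}), gives
\begin{equation}
  \label{e.slide}
  \bigg\|\frac{I_n}{nh_0}-\frac1n\sum_{k<n}U_k\bigg\|_2
  \le C\left(\frac mn+\frac1K\right).
\end{equation}
We have to control the inhomogeneity of the lattice and the correlations due to
shared traps.

To handle the lattice, let $\phi(\y)\le C$ be the mean of $U_0$ for a particle
started at $\y$. It depends only on the shape of $B(\y,u)$. Its average
$\bar\phi$ over a core, with weights $\deg\y$, is therefore the same for all
cells of size $L$. Thus $f=\phi-\bar\phi$ satisfies, on each cell $Q$,
\begin{equation}
  \label{e.cell}
  \Big|\sum_{\y\in Q}f(\y)\deg\y\Big|\le C(u/L)^{\theta}|Q| .
\end{equation}
For a walk started at $\z$ and any $n'\le n$, put
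$g(\y)=\sum_{k<n'}\Prob(\rt_k=\y)/\deg\y$. Reversibility and summation by parts
give
\begin{equation}
  \mathcal{E}(g)=g(\z)-\av{g(\rt_{n'})}\le Cn^{1-\nu}.
\end{equation}
By Eq.~(\ref{e.holder}), $g$ varies by at most $C(L^{\zeta}n^{1-\nu})^{1/2}$
within a cell. We now split
$\sum_{k<n'}\av{f(\rt_k)}=\sum_{\y}f(\y)g(\y)\deg\y$ into cells. The cells that
meet $B(\z,Kn^{1/d_w})$ contain at most $CK^{d_f}n^{\nu}$ sites. On each of
them, we replace $g$ by its minimum and use Eq.~(\ref{e.cell}). The other cells
contribute at most $Cn/K$, by Eq.~(\ref{e.exit}). Since $1-\nu=\zeta/d_w$, the
result is
\begin{gather}
  \label{e.mixing}
  \Big|\sum_{k<n'}\av{f(\rt_k)}\Big|\le Cn\chi,\\
  \chi=\Big(\frac uL\Big)^{\theta}
  +K^{d_f}\Big(\frac{L}{n^{1/d_w}}\Big)^{\zeta/2}+\frac1K .\notag
\end{gather}

To handle the traps, let $V_k=U_k-\bar\phi$ and $j\ge i+Km$. Condition on the
path up to step $j$. If $B(\rt_i,KR)$ and $B(\rt_j,KR)$ are disjoint, then $V_i$
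and $V_j$ are conditionally independent, and $V_j$ has conditional mean
$f(\rt_j)$. By Eq.~(\ref{e.diag}), the balls intersect with probability at most
$CK^{d_f}[m/(j-i)]^{\nu}$. H\"older's inequality gives
\begin{equation}
  \big|\av{V_i[V_j-f(\rt_j)]}\big|\le CK^{d_f/2}[m/(j-i)]^{\nu/2}.
\end{equation}
Next, condition on all traps and on the path up to step $i+Km$. This fixes
$V_i$, so Eq.~(\ref{e.mixing}) bounds the sum of $\av{V_if(\rt_j)}$ over
$i+Km\le j<n$ by $Cn\chi$. The remaining pairs, with $|i-j|<Km$, contribute at
most $CnKm$. Altogether,
\begin{equation}
  \label{e.variance}
  \bigg\|\frac1n\sum_{k<n}V_k\bigg\|_2^2
  \le C\left[\frac{Km}{n}+K^{d_f/2}\Big(\frac mn\Big)^{\nu/2}+\chi\right].
\end{equation}
By Eq.~(\ref{e.choice}), $R/L=L/n^{1/d_w}=(m/n)^{1/(2d_w)}$. For small
$\epsilon$, every term in Eqs.~(\ref{e.slide}) and (\ref{e.variance}) is
therefore bounded by a positive power of $m/n$, and
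\begin{equation}
  \label{e.conc}
  \|I_n/n-h_0\bar\phi\|_2\le Ch_0(m/n)^{\kappa}.
\end{equation}

The number $\bar\phi$ depends on $n$ but not on the starting site. Let $M_n^+$
and $M_n^-$ be the supremum and infimum of $\av{I_n}$ over starting sites. The
first is subadditive in $n$ and the second is superadditive. By
Eq.~(\ref{e.conc}), $(M_n^+-M_n^-)/n\to0$. Fekete's lemma then gives a common
limit
\begin{equation}
  h(\Delta)\equiv\lim_{n\to\infty}\frac{\av{I_n}}{n},\qquad
  \frac{M_n^-}{n}\le h(\Delta)\le\frac{M_n^+}{n},
\end{equation}
where the inequalities hold for all $n$. Equations~(\ref{e.upper}) and
(\ref{e.lower}) now prove Eq.~(\ref{e.h}). The same inequalities allow us to
replace $h_0\bar\phi$ by $h$ in Eq.~(\ref{e.conc}). Interpolation with the
higher moments in Eq.~(\ref{e.upper}) yields
$\|I_n-nh\|_p\le Chn(m/n)^{\kappa}$ for every $p$. For bounded $n/m\ge1$, this
follows directly from Eq.~(\ref{e.upper}). We apply these bounds on a grid of
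$\lceil(n/m)^{\kappa/2}\rceil$ evenly spaced steps, and use the monotonicity of
$I_k$ in between. With $\kappa$ halved, we obtain, for $n\ge m$,
\begin{equation}
  \label{e.max}
  \Big\|\max_{k\le n}|I_k-kh|\Big\|_p\le Chn(m/n)^{\kappa}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% physical time

The last step is the return to physical time. With $N'=N_{t-\Delta}$, we have
$I_{N'}\le(t-\Delta)\tmsd\le I_{N'+1}$, and hence
\begin{align}
  \big|(t-\Delta)\tmsd-hN_t\big|\le{}&\max_{k\le N_t+1}|I_k-kh|\notag\\
  &+h(1+N_t-N').
  \label{e.split}
\end{align}
For the first term, we decompose according to the smallest $j\ge0$ with
$N_t+1\le2^j\lceil b_t\rceil$. By Eq.~(\ref{e.poly}), the $j$th event has
probability at most $C2^{-jq}$ for any $q$. The Cauchy--Schwarz inequality and
Eq.~(\ref{e.max}) bound the norm of this term by
$Chb_t(b_\Delta/b_t)^{\kappa}$.

For the second term, put $w=(b_t/b_\Delta)^{1/2}$ and divide the steps into
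blocks of length $M=\lceil b_t/w\rceil$. If $N_t-N'>2M$ and $N_t\le wb_t$, one
of the first $w^2$ blocks lasts no longer than $\Delta$. Since
$b_\Delta/M\le1/w$, Eq.~(\ref{e.poly}) gives
$\Prob(N_t-N'>2M)\le Cw^{2-q}$ for any $q$. Together with
$\|N_t\|_{2p}\le Cb_t$, this yields $\|N_t-N'\|_p\le Cb_t/w$. Because
$b_\Delta/b_t=(\Delta/t)^{\mu/\alpha}$ and $t/(t-\Delta)=1+O(\Delta/t)$,
Eq.~(\ref{e.main}) follows.

At fixed $\Delta$, Eq.~(\ref{e.max}) along $n=2^j$ and the Borel--Cantelli lemma
give $I_n/n\to h$ almost surely. The same lemma and Eq.~(\ref{e.poly}) show that
$T_{k+\lceil\sqrt k\rceil}-T_k>\Delta$ for all large $k$, so that $N'/N_t\to1$.
Equation~(\ref{e.split}) then gives Eq.~(\ref{e.as}), which completes the proof.

Taking $p=1$ in Eq.~(\ref{e.main}), we find the ensemble-averaged TMSD for large
$t/\Delta$:
\begin{align}
  \av{\tmsd(\Delta,t)}
  &=\frac{h(\Delta)\av{N_t}}{t}\big[1+O((\Delta/t)^{\kappa})\big]\notag\\
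  &\asymp\Delta^{1+(\beta-1)\mu/\alpha}\,t^{\mu/\alpha-1}.
  \label{e.etmsd}
\end{align}
Thus the exponents predicted in Ref.~\cite{ma15} are exact, and they hold for
lag times up to a small fixed fraction of the measurement time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% diffusivity

Finally, we consider the generalized diffusion coefficient
$D_t=\tmsd(\Delta,t)/h(\Delta)$ in any limit with $\Delta\ge1$ and
$t/\Delta\to\infty$. By Eq.~(\ref{e.main}), $tD_t/b_t-N_t/b_t$ tends to zero in
every moment. To transfer Eq.~(\ref{e.Nlaw}) to $D_t$, we check that $N_t/b_t$
does not concentrate near a point $x>0$. Let
$n_\pm=\lceil(x\pm\epsilon)b_t\rceil$ and $0<\epsilon'<1$. If
$n_-\le N_t<n_+$, then either $(1-\epsilon')t<T_{n_-}\le t$ or
$T_{n_+}-T_{n_-}>\epsilon't$. By Eqs.~(\ref{e.Nlaw}) and (\ref{e.small}), the
total probability is at most
\begin{equation*}
  \sup_{y>0}[\Phi_\mu(y)-\Phi_\mu(y-\epsilon'y)]
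  +C\epsilon^{\alpha}/\epsilon'^{\mu}+o(1).
\end{equation*}
Letting $\epsilon\to0$ and then $\epsilon'\to0$, we obtain, for every $x>0$,
\begin{equation}
  \label{e.Dlaw}
  \Prob\Big(\frac{tD_t}{b_t}\ge x\Big)
  =\av{\Phi_\mu\!\left(\frac{t}{(AZ_{\lceil xb_t\rceil})^{1/\mu}}\right)}+o(1).
\end{equation}
The average on the right is over the DTRW alone.

Discrete scale invariance may leave a log-periodic dependence on $t$ in
Eq.~(\ref{e.Dlaw}). We therefore let $X$ be any limit in distribution of
$D_t/\av{D_t}$ along a sequence with $t/\Delta\to\infty$. Such limits exist, and
all moments converge, because the moments are bounded.
Equations~(\ref{e.small}) and (\ref{e.large}) show that every $X$ satisfies
\begin{equation}
  \label{e.Dtails}
  \begin{aligned}
    \Prob(X\le x)&\asymp x^{\alpha} &&(x\to0),\\
    -\ln\Prob(X>x)&\asymp x^{\gamma} &&(x\to\infty).
  \end{aligned}
\end{equation}

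Three consequences follow. First, a nondegenerate MLD of any index has
$\Prob(X\le x)\asymp x$, whereas $\alpha<1$. The MLD proposed in
Ref.~\cite{shafir26} for the recurrent QTM thus cannot be the limit law on the
chain, or on any of our lattices. Conditional ergodicity does hold, in the form
of Eq.~(\ref{e.main}). However, the clock that fixes the TMSD is $N_t$, while
the clock related to $t$ by a stable law is $Z_n$, and $Z_n$ is not proportional
to $n$ when $d_s<2$.

Second, the modified MLD of Refs.~\cite{ma11,ma15} is, up to scale, the law of
$Y^{-\mu/\alpha}$. It results from Eq.~(\ref{e.Dlaw}) if $Z_n$ is replaced by a
constant times $n^{\alpha}$, and it has the correct exponent at small $x$.
However, $-\ln\Phi_\mu(y)\asymp y^{-\mu/(1-\mu)}$ as $y\to0$ \cite{zolotarev},
so its tail exponent is $\alpha/(1-\mu)$. This exceeds $\gamma$ by the factor
$1+d_s/2$. No choice of scale, and no other power of $Y$, reproduces both lines
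of Eq.~(\ref{e.Dtails}).

Third, Eq.~(\ref{e.gamma}) gives $\gamma<1$ exactly when $\mu<1/2$, whatever the
value of $d_s$. Below this threshold, the diffusivity has a stretched
exponential tail. For example, on the Sierpinski gasket with $\mu=0.4$, we have
$\gamma\approx0.80$, whereas the modified MLD decays faster than exponentially,
with exponent $1.35$.

The correction is not confined to rare events, as the chain shows. There,
$Z_n/n^{\alpha}$ converges in law to $Z=\int\mathcal{L}(y)^{\mu}dy$, where
$\mathcal{L}$ is the local time of standard Brownian motion at time $1$. This
follows from the invariance principle for local times \cite{revesz}.
Equation~(\ref{e.Dlaw}) then gives
$tD_t/b_t\to(AZ)^{-1/\alpha}Y^{-\mu/\alpha}$ in law, with $Z$ and $Y$
independent. Using $\av{Y^{-\mu s}}=\Gamma(1+s)/\Gamma(1+\mu s)$, we find
\begin{equation}
  \label{e.eb}
  \frac{\av{D_t^2}}{\av{D_t}^2}\to
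  \frac{\Gamma(1+\frac2\alpha)\,\Gamma(1+\frac\mu\alpha)^2}
       {\Gamma(1+\frac{2\mu}\alpha)\,\Gamma(1+\frac1\alpha)^2}\,
  \frac{\av{Z^{-2/\alpha}}}{\av{Z^{-1/\alpha}}^2}.
\end{equation}
The first factor is the value for the modified MLD. The second is strictly
larger than $1$, since a constant $Z$ would contradict Eq.~(\ref{e.Dtails}). As
$\mu\to0$, we have $\alpha\to1/2$, and $Z$ tends to the range of the Brownian
path. The moments converge because $Z\ge(\max\mathcal{L})^{\mu-1}$. The inverse
square of the range has the law of the time at which the range reaches $1$,
whose Laplace transform is $\cosh^{-2}\sqrt{\lambda/2}$ \cite{imhof85}. Its
first two moments are $1/2$ and $1/3$, so the two factors in Eq.~(\ref{e.eb})
tend to $6$ and $4/3$. The ergodicity breaking parameter
$\av{D_t^2}/\av{D_t}^2-1$ therefore approaches $7$ at strong disorder, while the
modified MLD gives $5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% summary

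In summary, the TMSD of the QTM on regular fractal lattices with $d_s<2$ was
proved to equal $h(\Delta)N_t/t$, up to an error that vanishes as a power of
$\Delta/t$ relative to its mean. This establishes the law of large numbers and
the exponents proposed in Ref.~\cite{ma15}. The distribution proposed there is
an approximation, and it is replaced by Eq.~(\ref{e.Dlaw}). Large diffusivities
are much more frequent than the modified MLD predicts, because a particle can
make many jumps by staying in a small region that happens to be free of deep
traps.

We have not determined the optimal $\kappa$ or the constants in
Eq.~(\ref{e.Dtails}). The marginal case $d_s=2$ is outside our assumptions, as
are random fractals such as critical percolation clusters, for which
Eq.~(\ref{e.lattice}) does not hold uniformly.

\begin{thebibliography}{99}

\bibitem{reviews} E. Barkai, Y. Garini, and R. Metzler, Phys. Today
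  \textbf{65}(8), 29 (2012); R. Metzler, J.-H. Jeon, A. G. Cherstvy, and
  E. Barkai, Phys. Chem. Chem. Phys. \textbf{16}, 24128 (2014).

\bibitem{weigel11} A. V. Weigel, B. Simon, M. M. Tamkun, and D. Krapf,
  Proc. Natl. Acad. Sci. USA \textbf{108}, 6438 (2011).

\bibitem{he08} Y. He, S. Burov, R. Metzler, and E. Barkai, Phys. Rev. Lett.
  \textbf{101}, 058101 (2008); see also A. Lubelski, I. M. Sokolov, and
  J. Klafter, \textit{ibid.} \textbf{100}, 250602 (2008).

\bibitem{meroz10} Y. Meroz, I. M. Sokolov, and J. Klafter, Phys. Rev. E
  \textbf{81}, 010101(R) (2010).

\bibitem{bouchaud90} J.-P. Bouchaud and A. Georges, Phys. Rep. \textbf{195},
  127 (1990).

\bibitem{ma11} T. Miyaguchi and T. Akimoto, Phys. Rev. E \textbf{83}, 031926
  (2011).

\bibitem{ma15} T. Miyaguchi and T. Akimoto, Phys. Rev. E \textbf{91}, 010102(R)
  (2015), arXiv:1409.0967.

\bibitem{burov11} S. Burov and E. Barkai, Phys. Rev. Lett. \textbf{106}, 140602
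  (2011); Phys. Rev. E \textbf{86}, 041137 (2012). See also E. M. Bertin and
  J.-P. Bouchaud, \textit{ibid.} \textbf{67}, 026128 (2003).

\bibitem{fin02} L. R. G. Fontes, M. Isopi, and C. M. Newman, Ann. Probab.
  \textbf{30}, 579 (2002).

\bibitem{chk17} D. A. Croydon, B. M. Hambly, and T. Kumagai,
  \textit{Time-changes of stochastic processes associated with resistance
  forms}, arXiv:1609.02120.

\bibitem{chk19} D. A. Croydon, B. M. Hambly, and T. Kumagai, \textit{Heat
  kernel estimates for FIN processes associated with resistance forms},
  arXiv:1711.09506.

\bibitem{shafir26} D. Shafir and S. Burov, \textit{Conditional ergodicity and
  universal fluctuations in weak ergodicity breaking}, arXiv:2603.16121. The
  recurrent case is discussed at the end of Sec.~I of the Supplemental
  Material.

\bibitem{bck05} M. T. Barlow, T. Coulhon, and T. Kumagai, Commun. Pure Appl.
  Math. \textbf{58}, 1642 (2005).

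\bibitem{barlow} M. T. Barlow, \textit{Random Walks and Heat Kernels on Graphs}
  (Cambridge University Press, Cambridge, 2017); M. T. Barlow and R. F. Bass,
  in \textit{Random Walks and Discrete Potential Theory}, edited by
  M. Picardello and W. Woess (Cambridge University Press, Cambridge, 1999).

\bibitem{feller71} W. Feller, \textit{An Introduction to Probability Theory and
  Its Applications}, 2nd ed., Vol.~II (Wiley, New York, 1971).

\bibitem{dv79} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math.
  \textbf{32}, 721 (1979).

\bibitem{lifshitz} K. Pietruska-Pa{\l}uba, Probab. Theory Relat. Fields
  \textbf{89}, 1 (1991); M. Biskup and W. K\"onig, Ann. Probab. \textbf{29},
  636 (2001). The latter treats functionals like $Z_n$ on hypercubic lattices.

\bibitem{zolotarev} V. M. Zolotarev, \textit{One-Dimensional Stable
  Distributions} (American Mathematical Society, Providence, 1986).

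\bibitem{revesz} P. R\'ev\'esz, \textit{Random Walk in Random and Non-Random
  Environments} (World Scientific, Singapore, 1990); see also H. Kesten and
  F. Spitzer, Z. Wahrsch. Verw. Gebiete \textbf{50}, 5 (1979).

\bibitem{imhof85} J.-P. Imhof, Ann. Probab. \textbf{13}, 1011 (1985).

\end{thebibliography}

\end{document}
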